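# A short proof of the Ringel–Zhang correspondence for modules M with M and M\* semi-Gorenstein-projective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel and Zhang classified the reduced modules $M$ for which $M$ and $M^*$ are semi-Gorenstein-projective in terms of minimal complexes of projective modules. We give a short, elementary proof of their theorem. We describe all ways of continuing a projective resolution into negative degrees, before imposing any exactness. Both directions of the theorem are then read off together.

## 1. The theorem and earlier work

Let $A$ be an artin algebra with radical $J$. Modules are finitely generated, and are left modules unless stated otherwise. For a left or right module $M$, put $M^*=\operatorname{Hom}(M,A)$. Let $\phi_M\colon M\to M^{**}$ be the evaluation map, $\phi_M(m)(u)=u(m)$.

A module $M$ is *semi-Gorenstein-projective* if $\operatorname{Ext}^i(M,A)=0$ for all $i\ge1$. It is *reduced* if it has no non-zero projective direct summand. A map between projective modules is *radical* if its image lies in the radical of its target. A complex $P_\bullet=(P_i,\ f_i\colon P_i\to P_{i-1})$ of projective modules is *minimal* if every $f_i$ is radical.

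For brevity:

- A **module** $M$ is *good* if it is reduced and both $M$ and $M^*$ are semi-Gorenstein-projective.
- A **complex** $P_\bullet$ of projective modules is *good* if it is minimal, $H_i(P_\bullet)=0$ for $i\ne0,-1$, and $P_\bullet^*$ is acyclic.

**Theorem** (Ringel–Zhang [RZ, Main Theorem 2.1]). *The assignment $P_\bullet\mapsto M=\operatorname{Cok}f_1$ is a bijection from the isomorphism classes of good complexes to the isomorphism classes of good modules.*

*The inverse is obtained by taking minimal projective resolutions*

$$\cdots\to P_1\xrightarrow{f_1}P_0\xrightarrow{e}M\to0,\qquad \cdots\to Q_1\xrightarrow{d_1}Q_0\xrightarrow{q}M^*\to0$$

*and setting*

$$P_i=Q_{-i-1}^*,\quad f_i=d_{-i}^*\quad(i<0),\qquad f_0=q^*\phi_Me. \tag{1}$$

*If $P_\bullet$ and $M$ correspond, then*

$$H_0(P_\bullet)\cong\operatorname{Ker}\phi_M,\quad H_{-1}(P_\bullet)\cong\operatorname{Cok}\phi_M,\quad M^*\cong\operatorname{Cok}f_{-1}^*,\quad M^{**}\cong\operatorname{Ker}f_{-1}.$$

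### Earlier proofs

I know of two routes to this theorem.

The first is the proof in [RZ]. The authors describe its essential part as their Lemma 2.2, an exactness criterion for four-term complexes of projectives in terms of $\phi_M$. Its proof uses two naturality squares, the triple dual $M^{***}$, and the identity $(\phi_M)^*\phi_{M^*}=1$. The two directions of the theorem are then proved separately.

The second route, which I have not seen written out, starts from Kato's theorem [K, Theorem 2.6]. This identifies the stable module category with the homotopy category of those complexes of projectives for which $P_\bullet$ is exact at $P_i$ for $i>0$ and $P_\bullet^*$ is exact at $P_i^*$ for $i\le0$. Kato works over commutative rings. Nitsche [N, Theorem 1.3] notes that the same arguments apply to finite-dimensional algebras.

The map $q^*\phi_Me$ is Buchweitz's norm map [B, 5.6.1]; see also Gélinas [G, §1.1].

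### What is new

The theorem and the construction (1) are not new. Neither is the use of the dual complex, whose two halves compute the relevant Ext groups [RZ, 2.3]. The contribution is the proof, which makes two simplifications.

1. We parametrize *all* continuations of a fixed resolution of $M$. Existence, the converse and bijectivity then follow from one equivalence.
2. One evaluation identity, (3) below, replaces the four-term lemma. It gives the formula for $f_0$, and hence the two homology modules. It also shows that $f_0$ is radical exactly when $M$ is reduced.

No result from the papers above is used.

## 2. Preliminaries

We use the following textbook facts [ARS, Chapters I and II].

- **(F1)** The functor $(-)^*$ takes cokernels to kernels. It is a duality between projective left and projective right modules. We identify a projective module with its double dual by evaluation.
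- **(F2)** Every module has a minimal projective resolution. An isomorphism of modules lifts to an isomorphism of their minimal projective resolutions.
- **(F3)** The module $A$ is a direct sum of projective modules $A\varepsilon$, with $\varepsilon$ idempotent, each having a unique maximal submodule $J\varepsilon$.

We also need the standard description of "radical" and "reduced" by linear forms.

**Lemma.**

(i) *A map $f\colon P'\to P$ of projective modules is radical if and only if $y(fx)\in J$ for all $x\in P'$ and $y\in P^*$. In particular, $f$ is radical if and only if $f^*$ is.*

(ii) *A module $M$ is reduced if and only if $u(m)\in J$ for all $m\in M$ and $u\in M^*$.*

*Proof.* An element of a projective module lies in the radical exactly when every linear form sends it into $J$. This is clear in coordinates for free modules, and it passes to direct summands. Part (i) follows, since $y(fx)=(f^*y)(x)$.

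If $M$ has a non-zero projective summand, that summand has an element outside its radical. Some linear form on the summand therefore takes a value outside $J$, and this form extends to $M$. Conversely, suppose the image of $u\colon M\to A$ is not contained in $J$. By (F3), some component $M\to A\varepsilon$ of $u$ is surjective, and so it splits. ∎

## 3. Proof of the theorem

Fix an arbitrary module $M$ and a minimal projective resolution

$$\cdots\to P_1\xrightarrow{f_1}P_0\xrightarrow{e}M\to0.$$

A *continuation* is any complex $P_\bullet$ of projective modules that agrees with this resolution in degrees $\ge0$. Every good complex is a continuation of a minimal projective resolution of its module $\operatorname{Cok}f_1$.

**Step 1. All continuations.** By (F1), choosing a continuation amounts to choosing its dual, and $e^*\colon M^*\to P_0^*$ is a kernel of $f_1^*$. Hence continuations correspond exactly to complexes

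$$\cdots\to Q_1\xrightarrow{d_1}Q_0\xrightarrow{q}M^*\to0, \tag{2}$$

not necessarily exact, in which the $Q_j$ are projective right modules. The correspondence is

$$Q_j=P_{-j-1}^*,\qquad d_j=f_{-j}^*,\qquad f_0^*=e^*q.$$

Evaluating the last equation at $y\in Q_0$, and then at $x\in P_0$, gives

$$y(f_0x)=(qy)(ex). \tag{3}$$

The right side is $(q^*\phi_Mex)(y)$. So $f_0=q^*\phi_Me$, and every continuation is recovered from (2) by the formulas (1).

**Step 2. The good continuations.** Since $e^*$ is a kernel of $f_1^*$, we have:

- **(a)** $P_\bullet^*$ is exact at $P_i^*$ for all $i\le0$ if and only if (2) is a resolution of $M^*$.

Assume that (2) is a resolution. Then:

- **(b)** $P_\bullet^*$ is exact at $P_i^*$ for all $i\ge1$ if and only if $M$ is semi-Gorenstein-projective. Indeed, the homology at $P_i^*$ is $\operatorname{Ext}^i(M,A)$.
- **(c)** $P_\bullet$ is exact at $P_i$ for all $i\le-2$ if and only if $M^*$ is semi-Gorenstein-projective. Indeed, the homology at $P_{-j-1}=Q_j^*$ is $\operatorname{Ext}^j(M^*,A)$ for $j\ge1$.
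- **(d)** The maps $f_i$ with $i<0$ are all radical if and only if the resolution (2) is minimal. This is part (i) of the Lemma.
- **(e)** The map $f_0$ is radical if and only if $M$ is reduced. Indeed, $e$ and $q$ are surjective, so by (3) the elements $y(f_0x)$ are precisely the elements $u(m)$ with $u\in M^*$ and $m\in M$. Now apply the Lemma.

For $i\ge1$, the map $f_i$ is radical and $H_i(P_\bullet)=0$ automatically. The left sides of (a)–(e) are all the remaining conditions in the definition of a good complex. Therefore:

> **(★)** A continuation is good if and only if $M$ is good and (2) is a minimal projective resolution of $M^*$.

**Step 3. The bijection.** By (★), the construction (1) sends a good module $M$ to a good complex with $\operatorname{Cok}f_1\cong M$. Again by (★), every good complex has a good module $\operatorname{Cok}f_1$ and arises from it by (1).

Suppose two good complexes have isomorphic modules $\operatorname{Cok}f_1$. By (F2), we may assume that they continue the same resolution of $M$. By (★) and (F2), their complexes (2) are then isomorphic over the identity of $M^*$. The dual of this isomorphism, extended by the identity in degrees $\ge0$, is an isomorphism between the two good complexes.

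**Step 4. The formulas.** For a good complex, $q$ is a cokernel of $d_1=f_{-1}^*$. By (F1), $q^*$ is then a kernel of $f_{-1}$. Thus $M^*\cong\operatorname{Cok}f_{-1}^*$ and $M^{**}\cong\operatorname{Ker}f_{-1}$.

In any complex, the map $\operatorname{Cok}f_1\to\operatorname{Ker}f_{-1}$ induced by $f_0$ has kernel $H_0$ and cokernel $H_{-1}$. Here this map is $\phi_M$, because $f_0=q^*\phi_Me$. ∎

## 4. Comparison and scope

**Comparison with [RZ].** The four-term lemma, its naturality squares, the triple dual and the identity $(\phi_M)^*\phi_{M^*}=1$ are all replaced by the evaluation (3). No separate converse is needed.

The proof also covers three assertions of the theorem for which [RZ, 2.3] gives no argument:

- the complex is minimal at the junction of its two halves;
- the module $\operatorname{Cok}f_1$ is reduced;
- the two constructions are mutually inverse on isomorphism classes.

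The first two are the two directions of (e), and the third is Step 3. Our Lemma is needed only for minimality and reducedness.

**Comparison with the route through [K].** That route must first establish an equivalence of categories. It must then pass from stable isomorphism and homotopy equivalence to isomorphism of reduced modules and of minimal complexes. After that, it still needs (b), (c) and the formulas of Step 4. Our proof uses neither the stable category nor homotopies. Its only uniqueness input is (F2).

**Scope.** We used only (F1)–(F3), Nakayama's lemma, and the fact that $M^*$ is finitely generated. These hold over every two-sided noetherian semiperfect ring. The theorem and its proof therefore hold unchanged over such rings, including all commutative noetherian local rings.
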